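# Polygonal Inequalities in Symmetric Spaces: Complex Hyperbolic Space Is Not Hypermetric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every metric subspace of $L^1$ is hypermetric, and every hypermetric space has negative type. Complex hyperbolic space is known to have negative type and to admit no isometric embedding into $L^1$. It is the one two-point homogeneous geometry for which earlier results leave the intermediate property undecided. We prove that it is not hypermetric, by exhibiting 41 points in the complex hyperbolic plane that violate a polygonal inequality. The proof replaces the distance by a non-metric kernel that extends to the ideal boundary, and finds the violation in the fourth-order term of an expansion of this kernel. We deduce that the hypermetric Riemannian symmetric spaces are exactly the Euclidean spaces, the round spheres and the real hyperbolic spaces. We also show that the Kobayashi and Carathéodory distances of a bounded strongly pseudoconvex domain in $\mathbb C^n$, $n\ge2$, are never hypermetric.

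## 1 Introduction

### 1.1 Background

A metric space $(X,d)$ is *hypermetric* if

$$\sum_{i<j}b_ib_j\,d(p_i,p_j)\le0 \tag{1}$$

for all points $p_1,\dots,p_m$ and all integers $b_1,\dots,b_m$ with sum $1$. It has *negative type* if (1) holds for all real $b_i$ with sum $0$. The hypermetric inequalities, due to Deza and Kelly, are the classical tests for isometric embeddability into $L^1$. One has [Kel70, DL97]

$$L^1\text{-embeddable}\ \Longrightarrow\ \text{hypermetric}\ \Longrightarrow\ \text{negative type}.$$

Neither implication can be reversed for finite metric spaces [DL97]. Both can be reversed for normed spaces [BDK66].

For two-point homogeneous Riemannian manifolds the picture is almost complete. Faraut and Harzallah [FH74] proved that real and complex hyperbolic spaces have negative type, and that quaternionic hyperbolic spaces do not. Robertson [Rob98] proved that real hyperbolic space is hypermetric, using a Crofton formula, and completed the list of rank one spaces of negative type. Apart from spaces of constant curvature, that list contains only the complex hyperbolic spaces $H^n_{\mathbb C}$, $n\geq 2$. He also explained why his argument does not extend to them. Chatterji and Druţu [CD17] later showed that $H^n_{\mathbb C}$ does not embed isometrically into any median space, and so not into $L^1$.

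Thus $H^n_{\mathbb C}$ has the weakest of the three properties and lacks the strongest. To our knowledge, it has remained undecided whether it is hypermetric. We show that it is not.

### 1.2 Setup and use cases

Listing each point $p_i$ exactly $|b_i|$ times turns (1) into a *$(2k+1)$-gonal inequality*. For points $x_1,\dots,x_k$ and $y_0,\dots,y_k$, not necessarily distinct, it reads

$$\sum_{i<j}d(x_i,x_j)+\sum_{i<j}d(y_i,y_j)\le\sum_{i,j}d(x_i,y_j).$$

The case $k=1$ is the triangle inequality, and the case $k=2$ is the *pentagonal* inequality. A space is hypermetric exactly when it satisfies these inequalities for all $k$.

We realize $H^n_{\mathbb C}$ as the unit ball of $\mathbb C^n$ with the distance

$$\cosh d(\zeta,\zeta')=\frac{|1-\langle\zeta,\zeta'\rangle|}{\sqrt{(1-|\zeta|^2)(1-|\zeta'|^2)}}.$$

A violated inequality involves finitely many distances, so it survives small perturbations. One violation in $H^2_{\mathbb C}$ therefore applies to every space that contains arbitrarily good approximate copies of the offending points. We use this for other symmetric spaces and for domains in $\mathbb C^n$.

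### 1.3 Main contributions and results

We prove the following.

**I.** For $n\ge2$, the space $H^n_{\mathbb C}$ violates the 41-gonal inequality (Theorem 3.3.1). The points are given by formulas, and the final numerical check can be done by hand.

**II.** A connected Riemannian symmetric space is hypermetric if and only if it is a Euclidean space, a round sphere or a real hyperbolic space (Theorem 4.1.1). Outside rank one noncompact type, every failure is visible on five points.

**III.** The Kobayashi and Carathéodory distances of a bounded strongly pseudoconvex domain in $\mathbb C^n$, $n\ge2$, violate the 41-gonal inequality (Corollary 4.2.1).

The construction in I starts from twenty geodesic rays that point away from a common ideal point. Their endpoints lie near the boundary of a complex line, alternately on two sides of it. Tilting a ray has a cost, but it also changes the interaction of that ray with all the others. For two rays the gain is too small. In a long alternating chain the effects of many neighbors reinforce one another, and the gain exceeds the total cost.

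### 1.4 Related literature

The closest works are [Rob98] and [CD17]. By the compactness theorem of [BDK66], the result of [CD17] implies that some finite subset of $H^2_{\mathbb C}$ does not embed in $L^1$. This does not decide hypermetricity, because a hypermetric space on seven points can already fail to embed [Avi81]. Theorem 3.3.1 strengthens that result and identifies a finite obstruction. An addendum to [Rob98] gives 24 points of quaternionic hyperbolic space that violate negative type. No such configuration exists in the complex case, so the integrality of the $b_i$ is essential here.

Chalopin, Chepoi and Naves [CCN15] proved that nonpositively curved planes embed in $L^1$. A violation in $H^2_{\mathbb C}$ therefore cannot lie in a totally geodesic surface.

The use of antipodal pairs on a closed geodesic, which appears in Proposition 4.1.3, is familiar from work on negative type by Hjorth, Kokkendorff and Markvorsen [HKM02] and by Venet [Ven16]. See also [DW26] for cylinders and flat tori. Several cases of Theorem 4.1.1 were already known from the failure of negative type. Our proof treats them uniformly.

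### 1.5 Organization

Section 2 introduces the defect of a kernel. Section 3 constructs the violation in $H^2_{\mathbb C}$. Section 4 treats symmetric spaces and pseudoconvex domains, and Section 5 lists remaining questions. The longer proofs are collected in the last subsections of Sections 3 and 4.

## 2 Kernels and their defects

### 2.1 Definitions

A *kernel* is a symmetric real function of pairs of points. We impose no condition on its sign or its diagonal, and no triangle inequality.

**Definition 2.1.1 (Defect).** The *defect* of a kernel $\omega$ at $\mathbf x=(x_1,\dots,x_k)$ and $\mathbf y=(y_0,\dots,y_k)$ is

$$Q_\omega(\mathbf x;\mathbf y):=\sum_{i,j}\omega(x_i,y_j)-\sum_{i<j}\omega(x_i,x_j)-\sum_{i<j}\omega(y_i,y_j).$$

Thus a metric $d$ is hypermetric if and only if $Q_d\ge0$ on all such tuples.

**Example 2.1.2 (Constant curvature, [Kel70, Rob98]).** For a set $S$, let $\omega_S(p,q)=|1_S(p)-1_S(q)|$. Then $Q_{\omega_S}=\beta(\beta-1)\ge0$, where $\beta$ is the integer $\sum_j1_S(y_j)-\sum_i1_S(x_i)$. In Euclidean space, on a round sphere and in real hyperbolic space, Crofton's formula writes $d$ as an integral of $\omega_S$ over half-spaces $S$. These spaces are therefore hypermetric.

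### 2.2 Change of gauge

**Lemma 2.2.1.** *If $\omega'(p,q)=\omega(p,q)+f(p)+f(q)$ for a real function $f$, then*

$$Q_{\omega'}(\mathbf x;\mathbf y)=Q_\omega(\mathbf x;\mathbf y)+2\sum_{i=1}^kf(x_i).$$

*Proof.* Each $x_i$ occurs in $k+1$ terms with a plus sign and in $k-1$ terms with a minus sign. Each $y_j$ occurs in $k$ terms of each sign. ∎

The values $f(y_j)$ do not appear in the formula. This will allow us to send the points $y_j$ to infinity.

## 3 The complex hyperbolic plane

### 3.1 A kernel that extends to the boundary

The Cayley map $z=\zeta_1/(1-\zeta_2)$, $w=(1+\zeta_2)/(1-\zeta_2)$ carries the unit ball of $\mathbb C^2$ onto the domain where $h:=\operatorname{Re}w-|z|^2$ is positive. In these coordinates,

$$\cosh d\big((z,w),(z',w')\big)=\frac{|w+\overline{w'}-2z\overline{z'}|}{2\sqrt{hh'}}.$$

We only need points with $z$ real. For $a,t\in\mathbb R$ and $h\ge0$, write

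$$[a,t,h]:=(a,\ a^2+h+it).$$

We call $h$ the *height*. Points of height $0$ lie on the ideal boundary. For $p=[a,t,h]$ and $p'=[a',t',h']$, put

$$A(p,p'):=\big((a-a')^2+h+h'\big)^2+(t-t')^2 .$$

For positive heights, $\cosh d(p,p')=\sqrt{A}/(2\sqrt{hh'})$.

**Definition 3.1.1 (Renormalized kernel).** Whenever $A=A(p,p')>0$, let

$$\omega(p,p'):=\tfrac12\log A+\Phi\!\left(\frac{hh'}{A}\right),\qquad \Phi(u):=\log\frac{1+\sqrt{1-4u}}2 .$$

Since $A\ge4hh'$, the argument of $\Phi$ lies in $[0,1/4]$. Hence $\omega$ is defined and continuous, except when $p=p'$ is a boundary point. The identity $\operatorname{arcosh}X=\log(2X)+\Phi(1/(4X^2))$ gives, for positive heights,

$$d(p,p')=\omega(p,p')-\tfrac12\log h-\tfrac12\log h'. \tag{2}$$

**Definition 3.1.2 (Boundary defect).** Let $x_1,\dots,x_k$ have positive heights $h_1,\dots,h_k$, and let $y_1,\dots,y_k$ be distinct points of height $0$. Their *boundary defect* is

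$$\Delta:=\sum_{i=1}^k\big(\omega(x_i,y_i)-\log h_i\big)+\sum_{i<j}I_{ij},$$

where

$$I_{ij}:=\omega(x_i,y_j)+\omega(y_i,x_j)-\omega(x_i,x_j)-\omega(y_i,y_j).$$

**Proposition 3.1.3.** *For $\eta>0$, let $y_j^\eta$ be the point $y_j$ with its height changed to $\eta$, and let $y_0^\eta:=[0,0,1/\eta]$. Then $Q_d(\mathbf x;\mathbf y^\eta)\to\Delta$ as $\eta\to0$.*

*Proof.* By (2) and Lemma 2.2.1,

$$Q_d(\mathbf x;\mathbf y^\eta)=Q_\omega(\mathbf x;\mathbf y^\eta)-\sum_i\log h_i .$$

For $p=[a,t,h]$ with bounded coordinates, $A(p,y_0^\eta)=\eta^{-2}(1+O(\eta))$. Therefore $\omega(p,y_0^\eta)=\log(1/\eta)+O(\eta)$. The point $y_0^\eta$ occurs in $k$ terms of each sign, so its total contribution tends to $0$. The other terms converge by continuity of $\omega$, and their limits add up to $\Delta$. ∎

### 3.2 Rays near a complex line

Fix distinct real numbers $t_1,\dots,t_k$ and arbitrary real numbers $a_j,c_j$. For $\varepsilon>0$, consider

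$$x_j=[\varepsilon^{1/2}a_j+\varepsilon^{5/2}c_j,\ t_j,\ \varepsilon],\qquad y_j=[\varepsilon^{1/2}a_j,\ t_j,\ 0]. \tag{3}$$

The parameter $a_j$ measures displacement from the complex line $z=0$. When $c_j=0$, the ray from $x_j$ to $y_j$ is vertical, so $c_j$ measures its tilt. Write $a_{ij}=a_i-a_j$, and define $c_{ij}$ and $t_{ij}$ in the same way.

**Proposition 3.2.1 (Fourth-order expansion).** *The boundary defect of the points (3) satisfies $\Delta=\varepsilon^4F+O(\varepsilon^6)$ as $\varepsilon\to0$, where*

$$F=\sum_{i=1}^kc_i^2+\sum_{i<j}\left(\frac{2a_{ij}^4+2a_{ij}^2+1}{t_{ij}^4}-\frac{2a_{ij}c_{ij}}{t_{ij}^2}\right).$$

The proof is in Section 3.4.

**Remark 3.2.2 (Why many rays are used).** Minimizing over the tilts gives

$$\min_cF=\sum_{i<j}\frac{2a_{ij}^4+2a_{ij}^2+1}{t_{ij}^4}-\sum_i\Big(\sum_{j\ne i}\frac{a_{ij}}{t_{ij}^2}\Big)^2 .$$

For $k=2$ the terms quadratic in $a_{12}$ cancel, leaving $(2a_{12}^4+1)/t_{12}^4>0$. For larger $k$, the squares also contain cross terms. When the $a_j$ alternate between two values, all nonzero cross terms lower the minimum.

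### 3.3 The violation

**Theorem 3.3.1.** *For $1\le j\le20$, let*

$$x_j=\Big[(-1)^j\big(\tfrac9{20}\varepsilon^{1/2}+2\varepsilon^{5/2}\big),\ j,\ \varepsilon\Big],\qquad y_j=\Big[(-1)^j\tfrac9{20}\varepsilon^{1/2},\ j,\ \eta\Big],$$

*and let $y_0=[0,0,1/\eta]$. If $\varepsilon>0$ is small enough, and $\eta>0$ is small enough in terms of $\varepsilon$, then*

$$Q_d(\mathbf x;\mathbf y)<-\varepsilon^4 .$$

*Consequently, for every $n\ge2$, the space $H^n_{\mathbb C}$ violates the 41-gonal inequality and is not hypermetric.*

*Proof.* Apply Proposition 3.2.1 with $k=20$, $t_j=j$, $a_j=\frac9{20}(-1)^j$ and $c_j=2(-1)^j$. For $1\le m\le19$, there are $20-m$ pairs $i<j$ with $j-i=m$. If $m$ is even, then $a_{ij}=c_{ij}=0$. If $m$ is odd, then $a_{ij}^2=0.81$, so that

$$2a_{ij}^4+2a_{ij}^2+1=3.9322,\qquad 2a_{ij}c_{ij}=7.2 .$$

With all sums taken over $1\le m\le19$, we obtain

$$F=80+\sum_{m\text{ even}}\frac{20-m}{m^4}+3.9322\sum_{m\text{ odd}}\frac{20-m}{m^4}-7.2\sum_{m\text{ odd}}\frac{20-m}{m^2}.$$

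The first two sums are bounded above by comparison with the full series:

$$\sum_{m\text{ even}}\frac{20-m}{m^4}<18\cdot\frac{\pi^4}{1440}<1.22,\qquad \sum_{m\text{ odd}}\frac{20-m}{m^4}<19\cdot\frac{\pi^4}{96}<19.28 .$$

The third sum is bounded below by its first seven terms:

$$19+\frac{17}{9}+\frac{15}{25}+\frac{13}{49}+\frac{11}{81}+\frac{9}{121}+\frac{7}{169}>22 .$$

Hence

$$F<80+1.22+75.82-158.4=-1.36 .$$

It follows that $\Delta<-\varepsilon^4$ for small $\varepsilon$. For such an $\varepsilon$, Proposition 3.1.3 gives $Q_d(\mathbf x;\mathbf y)<-\varepsilon^4$ for small $\eta$. Finally, $H^2_{\mathbb C}$ embeds isometrically in $H^n_{\mathbb C}$ as a coordinate subspace. ∎

### 3.4 Proofs from Section 3

*Proof of Proposition 3.2.1.* We have $A(x_i,y_i)=(\varepsilon^5c_i^2+\varepsilon)^2$, and $y_i$ has height $0$. Therefore

$$\omega(x_i,y_i)-\log\varepsilon=\log(1+\varepsilon^4c_i^2)=\varepsilon^4c_i^2+O(\varepsilon^8). \tag{4}$$

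It remains to expand $I_{ij}$.

**Claim 1.** Fix $\tau\ne0$ and $\alpha,\beta\in\{0,1\}$. Suppose that $p,p'$ have heights $\varepsilon\alpha,\varepsilon\beta$, that their first coordinates differ by $\varepsilon^{1/2}\rho$, and that their second coordinates differ by $\tau$. Put $\mu=\rho^2+\alpha+\beta$. Then, uniformly for bounded $\rho$,

$$\omega(p,p')=\log|\tau|+\frac{\varepsilon^2}{\tau^2}\Big(\frac{\mu^2}2-\alpha\beta\Big)+\frac{\varepsilon^4}{\tau^4}\Big(-\frac{\mu^4}4+\alpha\beta\mu^2-\frac32\alpha^2\beta^2\Big)+O(\varepsilon^6).$$

*Proof of Claim 1.* Here $A=\tau^2+\varepsilon^2\mu^2$. Thus

$$\tfrac12\log A=\log|\tau|+\frac{\varepsilon^2\mu^2}{2\tau^2}-\frac{\varepsilon^4\mu^4}{4\tau^4}+O(\varepsilon^6),\qquad \frac{hh'}A=\frac{\varepsilon^2\alpha\beta}{\tau^2}-\frac{\varepsilon^4\alpha\beta\mu^2}{\tau^4}+O(\varepsilon^6).$$

Now use $\Phi(u)=-u-\frac32u^2+O(u^3)$. ∎

Fix $i<j$, and write $a=a_{ij}$, $s=a^2$ and $\tau=t_{ij}$. The four terms of $I_{ij}$ have the following parameters.

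| pair | sign | $\rho$ | $\alpha\beta$ | $\mu$, up to $O(\varepsilon^4)$ |
|---|---|---|---|---|
| $(x_i,y_j)$ | $+$ | $a+\varepsilon^2c_i$ | $0$ | $s+1+2\varepsilon^2ac_i$ |
| $(y_i,x_j)$ | $+$ | $a-\varepsilon^2c_j$ | $0$ | $s+1-2\varepsilon^2ac_j$ |
| $(x_i,x_j)$ | $-$ | $a+\varepsilon^2c_{ij}$ | $1$ | $s+2+2\varepsilon^2ac_{ij}$ |
| $(y_i,y_j)$ | $-$ | $a$ | $0$ | $s$ |

The terms $\log|\tau|$ cancel. The signed sum of the first brackets in Claim 1 is

$$\Big[(s+1)^2-\tfrac12(s+2)^2-\tfrac12s^2+1\Big]+2\varepsilon^2a\Big[(s+1)c_i-(s+1)c_j-(s+2)c_{ij}\Big]+O(\varepsilon^4).$$

The first square bracket vanishes, and the second equals $-c_{ij}$. So this sum is $-2\varepsilon^2ac_{ij}+O(\varepsilon^4)$.

Up to $O(\varepsilon^2)$, the signed sum of the second brackets in Claim 1 is

$$\begin{aligned}\tfrac14\big[(s+2)^4-2(s+1)^4+s^4\big]-(s+2)^2+\tfrac32&=3(s+1)^2+\tfrac12-(s+2)^2+\tfrac32\\&=2s^2+2s+1 .\end{aligned}$$

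Consequently,

$$I_{ij}=\varepsilon^4\left(\frac{2s^2+2s+1}{\tau^4}-\frac{2ac_{ij}}{\tau^2}\right)+O(\varepsilon^6).$$

Summing over $i<j$ and adding (4) proves the proposition. ∎

## 4 Symmetric spaces and pseudoconvex domains

### 4.1 The classification

Symmetric spaces are taken to be connected and of positive dimension, but not necessarily simply connected. Spheres and hyperbolic spaces may have any scale, and circles count as spheres.

**Theorem 4.1.1.** *Let $M$ be a Riemannian symmetric space.*

1. *If $M$ is a Euclidean space, a round sphere or a real hyperbolic space, then $M$ is hypermetric.*
2. *If $M$ is of noncompact type and rank one, with nonconstant curvature, then $M$ violates the 41-gonal inequality.*
3. *In every other case, $M$ violates the pentagonal inequality.*

The third assertion rests on two five-point configurations. The first handles nonpositive curvature.

**Proposition 4.1.2.** *The Riemannian product $H^2_{\mathbb R}\times\mathbb R$ violates the pentagonal inequality.*

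*Proof.* After rescaling, $H^2_{\mathbb R}$ has curvature $-1$. Choose $e_0,e_1,e_2\in H^2_{\mathbb R}$ at distance $R$ from a point $o$, in directions making angles $2\pi/3$. For $i\ne j$ we have $\cosh d(e_i,e_j)=\cosh^2R+\frac12\sinh^2R$, so $d(e_i,e_j)/R\to2$ as $R\to\infty$. Let

$$x_1=(o,R),\quad x_2=(o,-R),\quad y_0=(e_0,0),\quad y_1=(e_1,2R),\quad y_2=(e_2,-2R).$$

Then

$$\frac{Q_d(\mathbf x;\mathbf y)}R\longrightarrow\big(4\sqrt2+2\sqrt{10}\big)-2-\big(4\sqrt2+2\sqrt5\big)=2\big(\sqrt{10}-1-\sqrt5\big).$$

The limit is negative, since $(1+\sqrt5)^2=6+2\sqrt5>10$. ∎

The second configuration handles closed geodesics.

**Proposition 4.1.3.** *Let $M$ be a complete connected Riemannian manifold with injectivity radius at least $L>0$. Suppose that $M$ satisfies the pentagonal inequality and contains a unit speed geodesic $\gamma$ of period $2L$. Then every unit speed geodesic starting at $\gamma(0)$ reaches $\gamma(L)$ at time $L$.*

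Proposition 4.1.3 and Theorem 4.1.1 are proved in Section 4.3.

### 4.2 Strongly pseudoconvex domains

**Corollary 4.2.1.** *Let $D\subset\mathbb C^n$, $n\ge2$, be a bounded strongly pseudoconvex domain with $C^2$ boundary. Then its Kobayashi and Carathéodory distances both violate the 41-gonal inequality.*

*Proof.* Let $B$ be the unit ball, and let $\delta_D$ denote either distance. Both are invariant under biholomorphisms and do not increase under inclusions. With the usual normalization, both equal $d$ on $B$.

Deng, Guan and Zhang [DGZ16] proved that the squeezing function of $D$ tends to $1$ at the boundary. In particular, for each $r<1$ there is an injective holomorphic map $f:D\to B$ with $rB\subset f(D)$. For $p,q\in rB$, it follows that

$$d(p,q)\le\delta_D\big(f^{-1}(p),f^{-1}(q)\big)\le d(p/r,q/r).$$

Fix 41 points of $B$ with negative defect, using Theorem 3.3.1. As $r\to1$, the distances between their preimages converge to their distances in $B$. The preimages therefore have negative defect when $r$ is close to $1$. ∎

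### 4.3 Proofs from Section 4

#### 4.3.1 Proof of Proposition 4.1.3

Every geodesic of length at most $L$ is minimizing, and $d$ is smooth on the set of pairs with $0<d<L$. Put $p=\gamma(0)$, $q=\gamma(L)$ and $u_\pm=\gamma(\pm L/2)$. Fix a unit vector $\xi$ at $p$, and let $z_r=\exp_p(r\xi)$ for small $r>0$.

The four distances between $\{u_+,u_-\}$ and $\{p,q\}$ equal $L/2$, while $d(u_+,u_-)=d(p,q)=L$. The pentagonal inequality for $\mathbf x=(u_+,u_-)$ and $\mathbf y=(p,q,z_r)$ thus reduces to

$$r+d(z_r,q)\le d(z_r,u_+)+d(z_r,u_-).$$

The functions $d(\cdot,u_\pm)$ are smooth near $p$ and have opposite gradients at $p$. The right side is therefore $L+O(r^2)$, and

$$d(z_r,q)\le L-r+O(r^2). \tag{5}$$

Let $\sigma_r$ be a unit speed minimizing geodesic from $z_r$ to $q$. Write $v_r$ for its initial velocity, and put $m_r=\sigma_r(L/2)$. By (5),

$$d(p,m_r)\ge L-d(m_r,q)=\tfrac32L-d(z_r,q)\ge\tfrac12L+r-O(r^2).$$

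Let $\xi_r$ be the velocity at $z_r$ of the geodesic $t\mapsto\exp_p(t\xi)$. The function $d(\cdot,m_r)$ has gradient $-v_r$ at $z_r$. By compactness, its Hessian near $z_r$ is bounded uniformly in $r$. Taylor's formula gives

$$d(p,m_r)=\tfrac12L+r\langle v_r,\xi_r\rangle+O(r^2).$$

Comparing the last two displays shows that $\langle v_r,\xi_r\rangle\to1$. Hence $v_r\to\xi$. Since $\exp_{z_r}\big(d(z_r,q)\,v_r\big)=q$ and $d(z_r,q)\to L$, we conclude that $\exp_p(L\xi)=q$. ∎

#### 4.3.2 Proof of Theorem 4.1.1

We use the following standard facts about symmetric spaces [Hel78].

- The curvature tensor $R$ is parallel. Along a geodesic with unit velocity $v$, the conjugate times are therefore the positive multiples of $\pi/\sqrt\lambda$, where $\lambda$ ranges over the positive eigenvalues of $R(\cdot,v)v$.
- A tangent subspace preserved by $R$, that is, a Lie triple system, is tangent to a complete totally geodesic immersed submanifold.
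- The rank one spaces of noncompact type with nonconstant curvature are the complex and quaternionic hyperbolic spaces of dimension at least two over their scalars, and the Cayley hyperbolic plane. Each contains a totally geodesic copy of $H^2_{\mathbb C}$, up to scale.

In a complete simply connected manifold of nonpositive curvature, complete connected totally geodesic submanifolds are convex, so their inclusions preserve distances. Assertion 2 now follows from Theorem 3.3.1. Assertion 1 is Example 2.1.2.

For assertion 3, suppose that $M$ satisfies the pentagonal inequality. We show that $M$ appears in assertion 1 or 2. A one-dimensional $M$ is a line or a circle, so assume $\dim M\ge2$. By homogeneity, the injectivity radius has the same value $L$ at every point.

**Case 1: $L=\infty$.** The exponential map is a diffeomorphism, and there are no conjugate points. Thus $M$ is simply connected and nonpositively curved. Write $M=\mathbb R^\ell\times N$, with $N$ of noncompact type or a point. We are done if $N$ is a point, or if $\ell=0$ and $N$ has rank one.

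In the remaining cases, we find a totally geodesic $H^2_{\mathbb R}\times\mathbb R$ in $M$. Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be a Cartan decomposition for $N$, with involution $\theta$. Let $\mathfrak a\subset\mathfrak p$ be maximal abelian. Choose a restricted root $\alpha$, with dual vector $H_\alpha\in\mathfrak a$, and a nonzero $X\in\mathfrak g_\alpha$. The vectors $H_\alpha$ and $X-\theta X$ span the tangent plane of a totally geodesic hyperbolic plane.

If $\ell\ge1$, take the product of this plane with a line in $\mathbb R^\ell$. If $\dim\mathfrak a\ge2$, choose a nonzero $H\in\ker\alpha$. It commutes with $H_\alpha$ and $X-\theta X$ and is orthogonal to both. The three vectors then span a Lie triple system whose submanifold is $H^2_{\mathbb R}\times\mathbb R$. Either way we contradict Proposition 4.1.2.

**Case 2: $L<\infty$.**

**Claim 2.** $M$ contains a unit speed geodesic of period $2L$.

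*Proof of Claim 2.* Choose $p$ and a cut point $q$ of $p$ with $d(p,q)=L$. Klingenberg's lemma [dC92, Chapter 13, Proposition 2.12] gives two alternatives. Either $q$ is conjugate to $p$ along a minimizing geodesic, or exactly two minimizing geodesics join $p$ to $q$ and they fit together smoothly at $q$.

If the first alternative fails, apply the lemma again with $p$ and $q$ exchanged. The two geodesics then also fit together smoothly at $p$, and they form the required closed geodesic.

If the first alternative holds, let $\kappa$ be the maximum sectional curvature. A conjugate point occurs at time $L$, and none occurs earlier along any geodesic. Hence $\kappa=\pi^2/L^2$. Choose orthonormal vectors $v,w$ spanning a plane of curvature $\kappa$. Maximality gives $R(w,v)v=\kappa w$ and $R(v,w)w=\kappa v$, so this plane is preserved by $R$. It is tangent to a complete totally geodesic surface of constant curvature $\kappa$, whose geodesics have period $2\pi/\sqrt\kappa=2L$. ∎

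By Claim 2 and Proposition 4.1.3, there is a point $p$ such that $\exp_p(L\xi)$ does not depend on the unit vector $\xi$. Along each geodesic from $p$, every normal Jacobi field vanishing at time $0$ therefore vanishes at time $L$.

It follows that each eigenvalue of $R(\cdot,\xi)\xi$ on $\xi^\perp$ equals $(j\pi/L)^2$ for some integer $j\ge1$. There are no conjugate points before time $L$, so $j=1$. By homogeneity, $M$ has constant curvature $\pi^2/L^2$.

Thus $M$ is a quotient of the round sphere of diameter $L$. A nontrivial quotient contains a nonconstant geodesic loop of length at most $L$. This is impossible, because geodesics of that length are minimizing. Hence $M$ is a round sphere. ∎

## 5 Discussion

For Riemannian symmetric spaces, being hypermetric is equivalent to being $L^1$-embeddable, since the spaces in Theorem 4.1.1(1) embed by Crofton's formula. Negative type is strictly weaker, and the complex hyperbolic plane separates the two conditions. Our arguments do not answer the following questions.

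- **The least number of points.** We chose 41 points to keep the arithmetic short, and we do not claim that this number is minimal. In particular, we do not know whether $H^n_{\mathbb C}$ satisfies the pentagonal inequality. Remark 3.2.2 shows only that the leading term for the family (3) is positive when $k=2$.

- **Small balls.** The configurations in Theorem 3.3.1 have large diameter. Is every sufficiently small ball in $H^2_{\mathbb C}$ hypermetric? The same question can be asked in any Riemannian manifold.

- **Beyond symmetric spaces.** Nonpositively curved planes are hypermetric by [CCN15]. In dimension at least three, must a hypermetric universal cover of a closed negatively curved manifold have constant curvature? Theorem 4.1.1 gives a positive answer when the manifold is locally symmetric.

## References

[Avi81] D. Avis. Hypermetric spaces and the Hamming cone. *Canad. J. Math.* 33 (1981), 795–802.

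[BDK66] J. Bretagnolle, D. Dacunha-Castelle and J.-L. Krivine. Lois stables et espaces $L^p$. *Ann. Inst. H. Poincaré B* 2 (1966), 231–259.

[CCN15] J. Chalopin, V. Chepoi and G. Naves. Isometric embedding of Busemann surfaces into $L_1$. *Discrete Comput. Geom.* 53 (2015). arXiv:1308.3181.

[CD17] I. Chatterji and C. Druţu. Median geometry for spaces with measured walls and for groups. arXiv:1708.00254.

[dC92] M. do Carmo. *Riemannian Geometry*. Birkhäuser, 1992.

[DGZ16] F. Deng, Q. Guan and L. Zhang. Properties of squeezing functions and global transformations of bounded domains. *Trans. Amer. Math. Soc.* 368 (2016). arXiv:1302.5307.

[DL97] M. Deza and M. Laurent. *Geometry of Cuts and Metrics*. Springer, 1997.

[DW26] I. Doust and A. Weston. Squaring the circle: embedding $S^1$ in $\ell_1$. arXiv:2608.10422.

[FH74] J. Faraut and K. Harzallah. Distances hilbertiennes invariantes sur un espace homogène. *Ann. Inst. Fourier* 24 (1974), 171–217.

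[Hel78] S. Helgason. *Differential Geometry, Lie Groups, and Symmetric Spaces*. Academic Press, 1978.

[HKM02] P. Hjorth, S. Kokkendorff and S. Markvorsen. Hyperbolic spaces are of strictly negative type. *Proc. Amer. Math. Soc.* 130 (2002), 175–181.

[Kel70] J. B. Kelly. Metric inequalities and symmetric differences. In *Inequalities II*, Academic Press, 1970, 193–212.

[Rob98] G. Robertson. Crofton formulae and geodesic distance in hyperbolic spaces. *J. Lie Theory* 8 (1998), 163–172. arXiv:1302.5790.

[Ven16] N. Venet. On the existence of fractional Brownian fields indexed by manifolds with closed geodesics. Preprint, 2016.
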